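\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\def \Po  {\mathcal P}
\def \Q   {\mathcal Q}
\def \D   {\mathcal D}
\def \m   {\mathfrak m}
\def \ab  {\mathfrak a}
\def \e   {\varepsilon}

\begin{document}

\title{Prime Ideals of the Poisson and Gerstenhaber Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We classify the verbally prime varieties of Poisson algebras over a field of
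characteristic zero. The proper ones are generated by the polynomial superalgebras
$P_{2m|s}$ with the standard symplectic bracket. We also prove a Nullstellensatz for
Poisson identities. It follows that the nonzero semiprime T-ideals are indexed by Young
diagrams, and that Specht's problem for Poisson algebras has a positive answer up to
radical. The same arguments apply to Gerstenhaber algebras, and so determine the prime
ideals in the homology of the little $d$-cubes operad for every $d\geq 2$.

\vspace{10pt}

\noindent
MSC: 17B63 (16R10, 18M70, 55P48)
\end{abstract}

\section*{Introduction}

In the eighties, A.Kemer proved that in characteristic zero the identities of any
associative algebra follow from finitely many of them, thus solving Specht's
problem~\cite{Kemer2}. His solution rests on a structure theory~\cite{Kemer1}, at the
center of which is the list of verbally prime varieties. The proper ones are generated by
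the Grassmann envelopes of finite dimensional simple superalgebras, and every semiprime
T-ideal is a finite intersection of prime ones.

Much less is known for Poisson algebras. A Lie algebra with zero product is a Poisson
algebra, so Specht's problem for Poisson algebras contains the one for Lie algebras, which
is open in characteristic zero (Problem 8.9 of~\cite{Drensky}). The study of Poisson
identities was begun by D.Farkas~\cite{Farkas1,Farkas2}, who showed that a unital Poisson
algebra with a nontrivial identity satisfies a {\it customary} one, that is, a linear
combination of products of brackets $\{x_i,x_j\}$. S.Mishchenko, V.Petrogradsky and
A.Regev~\cite{MPR} determined the growth of the customary identities and deduced that a
tensor product of Poisson PI-algebras is PI. In this theory the symplectic polynomial
algebras are regarded as the counterparts of matrix algebras (see the account
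in~\cite{Alves}). However, these results concern identities of a special form, and to our
knowledge no counterpart of Kemer's classification has been available.

We supply one here, with no restriction on the form of the identities. Let $P_{2m|s}$ be
the polynomial superalgebra on $2m$ even and $s$ odd generators with the standard
symplectic bracket. Our main result says that a multilinear polynomial $f$ vanishes on all
the algebras $P_{2m|s}$ that satisfy a given system of identities if and only if the
product of sufficiently many copies of $f$, in disjoint variables, follows from the system.

Several statements follow. The nonzero prime T-ideals are exactly the ideals of identities
of the $P_{2m|s}$. The nonzero semiprime T-ideals are their finite intersections, and they
form a lattice opposite to Young's lattice; in particular they satisfy the ascending chain
condition. A system containing a nontrivial identity of degree $n$ has the same radical as
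a suitable set of at most $n$ of its consequences. We also extend, in characteristic zero,
a theorem of S.Siciliano and H.Usefi~\cite{Siciliano} from solvable Poisson algebras to
those satisfying any Lie identity that fails in $sl_2$.

We should say at once that we do not solve Specht's problem for Poisson algebras in full.
What we settle is its semiprime case. The last section explains what remains.

Two ideas in the proof come from earlier work. A.Snowden~\cite{Snowden} showed that the
equivariant radical of an ideal in a twisted commutative algebra can be detected on super
vector spaces, and pairs of an even and an odd rank already index the primes in his
example of quadratic forms. Our Proposition~\ref{prop:value} is a version of his
principle. The other idea is A.Weinstein's local splitting of a Poisson
manifold~\cite{Weinstein}. We need a formal version for superalgebras with no finiteness
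assumptions. Both are proved below in the form in which we use them.

The material is arranged in the following way.

Section 1 fixes the terminology. In Section 2 we introduce the symplectic algebras and
compare their identities. Section 3 produces, from a polynomial that is not nilpotent, a
point at which one of its values is nonzero, and Section 4 constructs the formal symplectic
leaf through such a point. These are combined in Section 5 to give the Nullstellensatz and
the classification. Section 6 contains the applications. In Section 7 we restate the
results for the homology of little cubes operads.

\section{Poisson Algebras, Identities and Ideals}

Throughout, $k$ is a field of characteristic zero. Vector spaces are
$\mathbb{Z}/2$-graded and the Koszul sign rule is in force, so that ``commutative'' means
supercommutative. Elements are taken to be homogeneous, subspaces and ideals are graded,
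and homomorphisms are even. We fix a parity $\e\in\{0,1\}$.

\begin{definition}
A Poisson algebra of parity $\e$ is a commutative associative algebra $A$, not necessarily
unital, with a bilinear bracket such that $|\{a,b\}|=|a|+|b|+\e$ and
\begin{eqnarray*}
\{a,b\} &=& -(-1)^{(|a|+\e)(|b|+\e)}\{b,a\},\\
\{a,\{b,c\}\} &=& \{\{a,b\},c\}+(-1)^{(|a|+\e)(|b|+\e)}\{b,\{a,c\}\},\\
\{a,bc\} &=& \{a,b\}c+(-1)^{(|a|+\e)|b|}\,b\{a,c\}.
\end{eqnarray*}
\end{definition}

For $\e=0$ these are Poisson superalgebras, and for $\e=1$ they are Gerstenhaber algebras.
We treat the two cases together and call both Poisson algebras. The first two axioms say
that the parity shift $A[\e]$ is a Lie superalgebra. The last two say that $\{a,-\}$ is a
derivation of both operations.

Let $\Po$ be the corresponding operad. Thus $\Po(n)$, $n\geq 1$, is the space of
multilinear Poisson polynomials in $x_1,\dots,x_n$. An {\it ideal} of $\Po$ is a family of
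$\Sigma_n$-stable subspaces $I(n)\subseteq\Po(n)$ closed under composition with $\Po$ on
either side. The polynomials that vanish on an algebra $A$ form an ideal $\Id(A)$, and we
say that $A$ {\it satisfies} $I$ if $I\subseteq\Id(A)$. With $\Q=\Po/I$, the free algebra
satisfying $I$ on a vector space $V$ is
$$\Q(V)=\bigoplus_{n\geq 1}\Q(n)\otimes_{\Sigma_n}V^{\otimes n}.$$

\begin{remark}
\label{rem:lin}
We recall two consequences of linearization in characteristic zero. First, if
$g\in\Po(V)$ vanishes under every substitution $V\to\Lambda\otimes A$, for every
commutative algebra $\Lambda$, then $g$ is zero in $(\Po/\Id(A))(V)$. Second, for $\e=0$
the ideals of $\Po$ correspond to the T-ideals of the ordinary free Poisson algebra of
countable rank, and $\Id(A)$ corresponds to the T-ideal of the Grassmann envelope of $A$.
Note also that extension of scalars does not change $\Id(A)$.
\end{remark}

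For $f\in\Po(n)$ and $g\in\Po(l)$ we write $f\cdot g\in\Po(n+l)$ for their product in
disjoint sets of variables. Likewise, $f^N\in\Po(nN)$ is the product of $N$ copies of $f$
in disjoint sets of variables.

\begin{definition}
An ideal $I$ is {\it semiprime} if $f^2\in I$ implies $f\in I$. It is {\it prime} if
$I\neq\Po$ and $f\cdot g\in I$ implies $f\in I$ or $g\in I$. The {\it radical} $\sqrt I$
is the span of those $f$ for which $f^N\in I$ for some $N$.
\end{definition}

\begin{remark}
\label{rem:values}
Since $\{a,-\}$ is a derivation of both operations,
\begin{equation}
\label{eq:der}
\{a,f(a_1,\dots,a_n)\}=\sum_i\pm f(a_1,\dots,\{a,a_i\},\dots,a_n).
\end{equation}
Hence the values of $f$ in an algebra $A$, together with their multiples, span a Poisson
ideal $f(A)$. We have $f(A)g(A)=0$ if and only if $f\cdot g\in\Id(A)$. Applying this to
free algebras, we see that our definition agrees with the usual one, which is phrased in
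terms of products of T-ideals. It also follows that $\Id(A)$ is semiprime if $A$ is
{\it semiprime}, that is, has no nonzero Poisson ideal with zero square. Similarly,
$\Id(A)$ is prime if $A$ is {\it prime}, that is, $A\neq0$ and a product of two nonzero
Poisson ideals is nonzero.
\end{remark}

\section{Symplectic Algebras}

In this section we introduce the algebras whose identities will turn out to be the prime
ideals.

\begin{definition}
For $\e=0$, a {\it type} is a symbol $t=(2m|s)$ with $m,s\geq0$. The algebra $P_t$ is the
free unital commutative algebra on even generators $p_1,\dots,p_m,q_1,\dots,q_m$ and odd
generators $\theta_1,\dots,\theta_s$, with $\{p_i,q_i\}=\{\theta_j,\theta_j\}=1$.

For $\e=1$, a type is a symbol $t=(m|m)$ with $m\geq0$. The algebra $P_t$ is the free
unital commutative algebra on even generators $p_1,\dots,p_m$ and odd generators
$q_1,\dots,q_m$, with $\{p_i,q_i\}=1$.

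In both cases the brackets of generators not determined by these are zero. Types are
ordered componentwise.
\end{definition}

More invariantly, let $W$ be a finite dimensional space over a field $K\supseteq k$, with
a nondegenerate form $\omega:W\times W\to K$ having the parity and the symmetry of the
bracket. Then $P(W)=\Sym(W)$ is a Poisson algebra with $\{u,v\}=\omega(u,v)$ for
$u,v\in W$. The superdimension of $W$ is a type $t$, and if $K$ is algebraically closed
then $P(W)\cong K\otimes P_t$. Since $\omega$ is nondegenerate, the operators $\{w,-\}$,
$w\in W$, span the same space as the partial derivatives.

\begin{lemma}
\label{lem:prime}
The algebra $P(W)$ has no Poisson ideals other than $0$ and itself. The ideal $\Id(P_t)$
is prime.
\end{lemma}

\begin{proof}
A nonzero Poisson ideal is stable under the partial derivatives, so it contains a nonzero
constant. In particular $P_t$ is a prime algebra, and Remark~\ref{rem:values} applies.
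\end{proof}

Next we show that a given identity holds in only finitely many of these algebras. The
substitution we use realizes the familiar pairing between brackets and graphs
(see~\cite{Sinha}).

\begin{lemma}
\label{lem:finite}
Let $0\neq f\in\Po(n)$ vanish on $P_t$. If $t=(2m|s)$ and $\e=0$, then
$m+\lfloor s/2\rfloor\leq n-2$. If $t=(m|m)$ and $\e=1$, then $m\leq n-2$.
\end{lemma}

\begin{proof}
Suppose not. After extending scalars, the generating space of $P_t$ contains $n-1$
mutually orthogonal pairs $(u,v)$ with $\{u,v\}=1$ and $\{u,u\}=\{v,v\}=0$.

By the Leibniz and Jacobi identities, $\Po(n)$ is spanned by monomials of the following
form. We partition $\{1,\dots,n\}$ into blocks, order each block as $i_1,\dots,i_r$ with
$i_1$ its smallest element, and multiply the left normed brackets
$\{\cdots\{x_{i_1},x_{i_2}\},\dots,x_{i_r}\}$.

Fix such a monomial $b$ occurring in $f$ with nonzero coefficient. For each of its blocks
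take $r-1$ of our pairs, using different pairs for different blocks, and substitute
$$x_{i_1}=u_1,\quad x_{i_2}=v_1u_2,\quad\dots,\quad x_{i_{r-1}}=v_{r-2}u_{r-1},
\quad x_{i_r}=v_{r-1}.$$
For $r=1$ put $x_{i_1}=1$. The value of $b$ is then $\pm1$.

Suppose the value of a monomial $b'$ has nonzero constant term. Then so does each of its
factors. Each bracket contracts exactly one $u$ with its partner $v$, and in a constant
term all the generators have been contracted. Hence a block of $b'$, say of size $r$, is a
union of blocks of $b$ and contains exactly $r-1$ pairs. It is therefore a single block of
$b$. In both monomials this block starts with $i_1$. Since $\{u_j,x_i\}=0$ unless
$i=i_{j+1}$, the two orderings agree as well. Thus $b'=b$. So the value of $f$ has nonzero
constant term, a contradiction.
\end{proof}

To tell the algebras $P_t$ apart we use Gram determinants. Take even variables $y_i$ and
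odd variables $z_j$, and for $t\neq(0|0)$ set
$$\delta_t=\det\big(\{y_i,y_j\}\big)_{i,j\leq 2m}\ \det\big(\{z_i,z_j\}\big)_{i,j\leq s}
\quad(\e=0),\qquad\quad
\delta_t=\det\big(\{y_i,z_j\}\big)_{i,j\leq m}\quad(\e=1).$$
An empty determinant is omitted. All the entries are even, so the determinants make sense.

\begin{lemma}
\label{lem:order}
$\Id(P_u)\subseteq\Id(P_t)$ if and only if $t\leq u$.
\end{lemma}

\begin{proof}
If $t\leq u$, then $P_t$ is a subalgebra of $P_u$. Suppose $t\not\leq u$, and substitute
elements of $C=\Lambda\otimes P_u$ for the variables of $\delta_t$, where $\Lambda$ is a
commutative algebra. If $w_1,\dots,w_r$ are the generators of $P_u$, the bracket of $C$ is
$$\{a,b\}=\sum_{i,j}\pm\,\omega(w_i,w_j)\,\partial_ia\,\partial_jb,$$
with signs depending only on parities.

Let $\mathfrak n\subseteq C$ be generated by the odd ones among the first partial
derivatives of the substituted elements. Their number is at most a constant $R$ that
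depends only on $t$ and $u$. Hence $\mathfrak n^{R+1}=0$. Modulo $\mathfrak n$, the
derivative $\partial_ia$ vanishes unless $w_i$ and $a$ have the same parity. So modulo
$\mathfrak n$ each Gram matrix in $\delta_t$ factors through the corresponding Gram matrix
of the generators of $P_u$. As $t\not\leq u$, one of them factors through a matrix of
smaller size. Thus the value of $\delta_t$ lies in $\mathfrak n$.

By Remark~\ref{rem:lin}, the $(R+1)$-st power of $\delta_t$ vanishes in every algebra
satisfying $\Id(P_u)$. On the generators of $P_t$, however, $\delta_t$ takes the value $1$.
\end{proof}

\begin{definition}
For an ideal $I$, let $\D(I)$ be the set of types $t$ such that $P_t$ satisfies $I$.
\end{definition}

By the last two lemmas, $\D(I)$ is closed downwards, and it is finite if $I\neq0$.

\section{Polynomials That Are Not Nilpotent}

Our objective now is to pass from the powers $f^N$, in which every copy of $f$ has its own
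variables, to the powers of a single value of $f$. This cannot be done with even variables
alone.

\begin{example}
Let $\e=0$ and $I=\Id(P_{0|1})$. For even $y_1,y_2$, the value $\{y_1,y_2\}$ is nilpotent
in every algebra satisfying $I$, by the proof of Lemma~\ref{lem:order}. Yet no power of
$f=\{x_1,x_2\}$ lies in $I$, because $\{\theta_1,\theta_1\}=1$.
\end{example}

For a finite set $S$, let $a_S^+=\sum\sigma$ and $a_S^-=\sum\mathrm{sgn}(\sigma)\sigma$,
where $\sigma$ runs over the symmetric group $\Sigma_S$.

\begin{lemma}
\label{lem:sym}
Let $T$ be a set with $M^2$ elements, and $v\neq0$ a vector in a representation of
$\Sigma_T$. Then there is a subset $S\subseteq T$ with $M$ elements such that
$a_S^+v\neq0$ or $a_S^-v\neq0$.
\end{lemma}

\begin{proof}
The element $c=\sum_{|S|=M}(a_S^++a_S^-)$ is central in $k[\Sigma_T]$. Its trace on an
irreducible representation is a positive multiple of the sum of the multiplicities of the
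trivial and the sign representation in the restriction to $\Sigma_M$. A Young diagram with
$M^2$ boxes has a row or a column of length at least $M$, so by the branching rule this sum
is positive. Hence $c$ is invertible, and $cv\neq0$.
\end{proof}

\begin{proposition}
\label{prop:value}
Let $f\in\Po(n)$, and suppose $f^N\notin I$ for all $N$. Then $f$ has a value that is not
nilpotent in some algebra satisfying $I$.
\end{proposition}

\begin{proof}
Put $\Q=\Po/I$. Arrange the variables of $f^N$ in $N$ rows and $n$ columns, one row for
each copy of $f$. The group $(\Sigma_N)^n$ acts on $\Q(nN)$, with the $j$-th factor
permuting the $j$-th column. We write $a^{\pm}_{S,j}$ for $a_S^\pm$ acting through this
factor.

Fix $M$ and let $N=M^{2^n}$. We apply Lemma~\ref{lem:sym} to one column after another.
This gives sets of rows $S_1\supseteq\cdots\supseteq S_n=S$, with $|S_j|=M^{2^{n-j}}$, and
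signs $\eta_1,\dots,\eta_n$, such that
$$a^{\eta_n}_{S_n,n}\cdots a^{\eta_1}_{S_1,1}\,f^N\neq0\quad\text{in }\Q(nN).$$
Each $a^{\eta}_{S_j}$ is a left multiple of $a^{\eta}_S$, and operators on different
columns commute. Hence $a^{\eta_n}_{S,n}\cdots a^{\eta_1}_{S,1}f^N\neq0$. These operators
involve only the $M$ rows in $S$, and $I$ is closed under multiplication by the other
copies of $f$. Therefore
\begin{equation}
\label{eq:proj}
a^{\eta_n}_{S,n}\cdots a^{\eta_1}_{S,1}\,f^M\neq0\quad\text{in }\Q(nM).
\end{equation}

Let $V$ have basis $v_1,\dots,v_n$, with $v_j$ even if $\eta_j=+$ and odd if $\eta_j=-$.
The part of $\Q(V)$ of degree $M$ in each $v_j$ is the space of coinvariants of
$(\Sigma_M)^n$ on $\Q(nM)$, twisted by the sign character on the odd columns. Under this
identification $f(v_1,\dots,v_n)^M$ is, up to sign, the class of $f^M$. By
(\ref{eq:proj}) this class is nonzero.

There are only $2^n$ choices of signs, so one of them occurs for infinitely many $M$. For
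that choice $f(v_1,\dots,v_n)$ is not nilpotent.
\end{proof}

\begin{lemma}
\label{lem:point}
Let $A$ satisfy $I$, and let $a\in A$ be an element that is not nilpotent. Then there are
an algebraically closed field $K\supseteq k$, a unital Poisson $K$-algebra $B$ satisfying
$I$, a Poisson homomorphism $A\to B$, and a homomorphism of unital $K$-algebras
$\chi:B\to K$ that is nonzero on the image of $a$.
\end{lemma}

\begin{proof}
Odd elements have square zero, so $a$ is even. Adjoin a unit to $A$ and invert $a$. The
bracket extends by the quotient rule, and we obtain a nonzero unital Poisson algebra $A'$.
Each of its elements has the form $ba^i$ with $b\in A$ and $i\in\mathbb Z$.

We claim that $A'$ satisfies $I$. By the Leibniz rule, $a^{-i-j}\{ba^i,ca^j\}$ is a
polynomial in $i,j$ with coefficients in $A'$. By induction on the monomials of
$g\in\Po(n)$, we get
$$g(b_1a^{i_1},\dots,b_na^{i_n})=a^{i_1+\cdots+i_n}\,\pi(i_1,\dots,i_n)$$
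for a polynomial $\pi$ with coefficients in $A'$. If $g\in I$ and all $b_j\in A$, then
$\pi$ vanishes at all nonnegative integers. Hence $\pi=0$, which proves the claim.

The odd elements of $A'$ generate a nil ideal, so the quotient by it is a nonzero
commutative ring. Map it to an algebraically closed field $K$ and take $B=K\otimes A'$.
Since $a$ is invertible in $B$, we have $\chi(a)\neq0$.
\end{proof}

\section{Formal Symplectic Leaves}

In this section $B$ is a unital Poisson algebra over a field $K\supseteq k$, and
$\chi:B\to K$ is a homomorphism of unital $K$-algebras with kernel $\m$. No compatibility
of $\chi$ with the bracket is assumed. The form
$$\omega(a,b)=\chi(\{a,b\})$$
on $\m$ factors through $\m/\m^2$. We fix a finite dimensional subspace $W\subseteq\m$ on
which $\omega$ is nondegenerate. Then $\m=W\oplus W^\perp$.

By the Leibniz rule, $\{\m^i,\m^j\}\subseteq\m^{i+j-2}$ for $i,j\geq1$. Hence the bracket
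extends by continuity to $\hat B=\lim B/\m^j$. Let $F^j$ be the kernel of
$\hat B\to B/\m^j$, so that $\{F^i,F^j\}\subseteq F^{i+j-2}$. The image of $B$ is dense in
$\hat B$, and so every identity of $B$ holds in $\hat B$.

\begin{proposition}
\label{prop:darboux}
There is an even linear map $\iota:W\to F^1$, congruent to the inclusion modulo $F^2$,
such that $\{\iota u,\iota v\}=\omega(u,v)$ for all $u,v\in W$. Consequently, every
identity of $B$ holds in $P(W)$.
\end{proposition}

\begin{proof}
For $w\in W$, the operator $\{w,-\}$ induces a derivation of degree $-1$ of the algebra
$\gr\hat B=\bigoplus F^j/F^{j+1}$. The commutator of $\{u,-\}$ and $\{v,-\}$ is
$\{\{u,v\},-\}$, which lowers the filtration by at most one. Hence the induced derivations
commute, and $\gr\hat B$ is a module over the abelian Lie superalgebra $\ab=W[\e]$.

Together with the multiplications by elements of $W$, these derivations generate an action
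of the Weyl superalgebra of $W$. The derivations act locally nilpotently. So by Taylor's
formula
$$\gr\hat B\cong\Sym(W)\otimes C,$$
where $C$ is their joint kernel and $\ab$ acts by the partial derivatives on the first
factor. Thus the Chevalley--Eilenberg complex of $\ab$ with coefficients in $\gr\hat B$ is
the polynomial de Rham complex of an affine superspace, tensored with $C$. By the
Poincar\'e lemma it is exact in positive degrees. Note that its differential $d$ lowers
the degree in $\gr\hat B$ by one.

Now we construct $\iota$ by successive approximation. Suppose $\iota$ is congruent to the
inclusion modulo $F^2$, and that for some $j\geq1$ the error
$$e(u,v)=\{\iota u,\iota v\}-\omega(u,v)$$
takes values in $F^j$. For $j=1$ the inclusion itself will do. Constants have zero bracket
with everything, so the Jacobi identity for $\iota u,\iota v,\iota w$ says that the class
of $e$ in $F^j/F^{j+1}$ is a $2$-cocycle of $\ab$. Hence there is an even linear map
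$\varphi:W\to F^{j+1}$ with $d\varphi\equiv-e$ modulo $F^{j+1}$. The error of
$\iota+\varphi$ is
$$e(u,v)+\{\iota u,\varphi v\}+\{\varphi u,\iota v\}+\{\varphi u,\varphi v\}.$$
The two middle terms represent $d\varphi(u,v)$, and the last one lies in
$F^{2j}\subseteq F^{j+1}$. So the new error takes values in $F^{j+1}$. The corrections
converge in $\hat B$, and the limit is the desired map.

It extends to a unital algebra map $P(W)\to\hat B$. This map preserves the brackets of
generators, hence all brackets. It is injective by Lemma~\ref{lem:prime}.
\end{proof}

When $W$ is as large as possible there is also a map in the opposite direction. Let
$\hat P(W)$ be the algebra of formal power series on $W$. It has the same identities as its
dense subalgebra $P(W)$. We write $h(0)$ for the constant term of a series $h$.

\begin{proposition}
\label{prop:leaf}
If $\omega$ vanishes on $W^\perp$, then there is a Poisson homomorphism
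$\tau:B\to\hat P(W)$ with $\tau(b)(0)=\chi(b)$ for all $b$.
\end{proposition}

\begin{proof}
We define $\tau$ on $\hat B$, to which $\chi$ and $\omega$ extend by continuity. The
brackets $\{\iota u,\iota v\}$ are constants, so the derivations $\{\iota w,-\}$ commute.
Thus $\ab$ acts on $\hat B$ by derivations. It also acts on $\hat P(W)$, by the operators
$\{w,-\}$.

Let $U$ be the enveloping algebra of $\ab$. By Taylor's formula, sending $h$ to the
functional $D\mapsto(Dh)(0)$ identifies $\hat P(W)$ with the linear dual of $U$. So for
each $b\in\hat B$ there is a unique series $\tau(b)$ such that
$$(D\tau(b))(0)=\chi(Db)\quad\text{for all }D\in U.$$
The map $\tau$ commutes with $\ab$ by construction. It is multiplicative because $\chi$ and
the constant term are multiplicative and $\ab$ acts by derivations.

It remains to show that
$$\beta(a,b)=\tau(\{a,b\})-\{\tau a,\tau b\}$$
is zero. We may assume $a,b\in F^1$. Let $a_W$ denote the component in $W$ of $a$ modulo
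$F^2$. For $w\in W$,
$$\{w,\tau a\}(0)=\chi(\{\iota w,a\})=\omega(w,a_W).$$
Hence the linear term of $\tau a$ is $a_W$. Since $\omega$ vanishes on $W^\perp$,
$$\beta(a,b)(0)=\omega(a,b)-\omega(a_W,b_W)=0.$$
On the other hand, the Jacobi identities of the two algebras give
$$\{w,\beta(a,b)\}=\beta(\{\iota w,a\},b)\pm\beta(a,\{\iota w,b\}).$$
So the span of the values of $\beta$ is stable under the partial derivatives and consists
of series without constant term. Such a space is zero.
\end{proof}

\section{Prime and Semiprime Ideals}

We can now prove the Nullstellensatz.

\begin{theorem}
\label{thm:null}
Let $I$ be an ideal of $\Po$ and $f\in\Po(n)$. Then $f^N\in I$ for some $N$ if and only if
$f$ vanishes on $P_t$ for every $t\in\D(I)$. In other words,
$$\sqrt I=\bigcap_{t\in\D(I)}\Id(P_t),$$
where the empty intersection is $\Po$.
\end{theorem}

\begin{proof}
If $f^N\in I$, then $f$ vanishes on these algebras by Lemma~\ref{lem:prime}.

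Conversely, let $f$ vanish on $P_t$ for all $t\in\D(I)$. If $I=0$, then $f=0$ by
Lemma~\ref{lem:finite}. So assume $I\neq0$, and suppose that no power of $f$ lies in $I$.
By Proposition~\ref{prop:value} and Lemma~\ref{lem:point}, there are a unital algebra $B$
satisfying $I$ over an algebraically closed field $K$, a homomorphism $\chi:B\to K$, and
elements $b_1,\dots,b_n\in B$, such that
\begin{equation}
\label{eq:nonzero}
\chi(f(b_1,\dots,b_n))\neq0.
\end{equation}

By Proposition~\ref{prop:darboux}, the type of every finite dimensional nondegenerate
subspace of $\m=\ker\chi$ belongs to $\D(I)$. This set is finite. Hence there is such a
subspace $W$, possibly zero, of largest dimension. Let $t\in\D(I)$ be its type.

The form $\omega$ vanishes on $W^\perp$. Otherwise $W^\perp$ would contain a nondegenerate
subspace of superdimension $(2|0)$ or $(0|1)$ if $\e=0$, or $(1|1)$ if $\e=1$, and we could
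add it to $W$. So Proposition~\ref{prop:leaf} applies. Since $f$ vanishes on $P_t$, it
vanishes on $\hat P(W)$, and
$$\chi(f(b_1,\dots,b_n))=f(\tau b_1,\dots,\tau b_n)(0)=0.$$
This contradicts (\ref{eq:nonzero}).
\end{proof}

\begin{theorem}
\label{thm:class}
\begin{enumerate}
\item The prime ideals of $\Po$ are $0$ and the ideals $\Id(P_t)$. These are all distinct.
\item The map $I\mapsto\D(I)$ is an order reversing bijection from the nonzero semiprime
ideals to the finite downward closed sets of types. Its inverse sends $\D$ to
$I_\D=\bigcap_{t\in\D}\Id(P_t)$.
\item The semiprime ideals of $\Po$ satisfy the ascending chain condition.
\end{enumerate}
\end{theorem}

\begin{proof}
The ideals $\Id(P_t)$ are prime by Lemma~\ref{lem:prime}. They are distinct by
Lemma~\ref{lem:order}, and they are nonzero by the same lemma, since no type is maximal.
Two nonzero polynomials are both nonzero on some $P_t$ by Lemma~\ref{lem:finite}, and then
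so is their product. Hence $0$ is prime.

We use the following observation. If a prime ideal $J$ contains a finite intersection of
ideals, then it contains one of them. Indeed, otherwise we choose in each of them an
element outside $J$ and multiply these elements.

Let $I\neq0$ be semiprime. If $f^N\in I$, then $f^{2^j}\in I$ for large $j$, so $f\in I$.
Thus $I=\sqrt I$, and Theorem~\ref{thm:null} gives $I=I_{\D(I)}$ with $\D(I)$ finite. If
$I$ is prime, the observation shows that $I=\Id(P_t)$ for some $t$. This proves (1).

Now let $\D$ be finite and downward closed. The ideal $I_\D$ is semiprime, and it is
nonzero by the observation applied to $J=0$. If $u\in\D(I_\D)$, then the observation gives
$\Id(P_t)\subseteq\Id(P_u)$ for some $t\in\D$. By Lemma~\ref{lem:order} we have $u\leq t$,
so $u\in\D$. Hence $\D(I_\D)=\D$, which proves (2). Statement (3) follows, as a descending
chain of finite sets is eventually constant.
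\end{proof}

For $\e=0$ the types form a copy of $\mathbb N\times\mathbb N$, whose finite downward
closed subsets are the Young diagrams. For $\e=1$ the types form a chain. So every proper
semiprime ideal of the Gerstenhaber operad is prime.

\section{Finite Bases and Lie Identities}

We begin with the finite basis theorem up to radical.

\begin{corollary}
\label{cor:basis}
Let $I$ contain a nonzero polynomial of degree $n$. Then there is an ideal
$I_0\subseteq I$, generated by at most $n$ elements, with $\sqrt{I_0}=\sqrt I$. In
particular, a semiprime algebra satisfies $I$ if and only if it satisfies these elements.
For $\e=1$, two elements suffice.
\end{corollary}

\begin{proof}
Let $0\neq f\in I(n)$, and let $(f)$ be the ideal it generates. Let $t_1,\dots,t_j$ be the
minimal elements of $\D((f))\setminus\D(I)$. They are pairwise incomparable, so they have
different values of $m$. Hence $j\leq n-1$ by Lemma~\ref{lem:finite}, and $j\leq1$ if
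$\e=1$. Choose $f_i\in I$ not vanishing on $P_{t_i}$, and let $I_0$ be generated by
$f,f_1,\dots,f_j$. Then $\D(I_0)=\D(I)$, and Theorem~\ref{thm:null} applies. The statement
about semiprime algebras follows from Remark~\ref{rem:values}.
\end{proof}

The set $\D(I)$ can be read off from the Gram determinants of Section 2.

\begin{corollary}
A type $t\neq(0|0)$ lies outside $\D(I)$ if and only if $\delta_t$ is nilpotent in the free
algebra satisfying $I$.
\end{corollary}

\begin{proof}
If $t\in\D(I)$, then $\delta_t$ is not nilpotent, because it takes the value $1$ in $P_t$.
Conversely, suppose $\delta_t$ is not nilpotent. Lemma~\ref{lem:point} gives $B$ and $\chi$
with $\chi(\delta_t)\neq0$. The elements $y_i-\chi(y_i)$ and $z_j$ then span a
nondegenerate subspace of type $t$. So $t\in\D(I)$ by Proposition~\ref{prop:darboux}.
\end{proof}

A free Lie algebra with zero product satisfies a Poisson identity. It satisfies no Lie
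identity, and its codimensions $\dim\Po(n)/\Id(A)(n)$ equal $(n-1)!$. Nothing of this kind
happens for semiprime algebras.

\begin{corollary}
Let $A$ be a Poisson algebra with $\Id(A)\neq0$.
\begin{enumerate}
\item There is a nonzero multilinear Lie polynomial $w$ such that the ideal $w(A)$ is
nilpotent.
\item If $A$ is semiprime and nonzero, then it has the same identities as a finite direct
product of algebras $P_t$, and one factor suffices if $A$ is prime. Moreover, $A$ has
exponentially bounded codimensions and satisfies a nontrivial Lie identity.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $P_t$ have $r$ generators. An element of $\Po(n)$ acts on $P_t$ as a polydifferential
operator with constant coefficients, of total order at most $2n-2$. The space of such
operators has dimension at most $\binom{rn+2n-2}{2n-2}\leq2^{(r+2)n}$. Hence the
codimensions of $J=\sqrt{\Id(A)}$, which is a finite intersection of ideals $\Id(P_t)$, are
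exponentially bounded. The Lie polynomials in $\Po(n)$ span a space of dimension $(n-1)!$.
So $J$ contains a nonzero Lie polynomial $w$, which proves (1). In (2) we have $J=\Id(A)$,
and the remaining assertions follow from Theorem~\ref{thm:class}.
\end{proof}

Siciliano and Usefi~\cite{Siciliano} proved that in a Poisson algebra that is solvable as a
Lie algebra, the values of
$$h=\{\{\{x_1,x_2\},\{x_3,x_4\}\},x_5\}$$
generate an ideal that is nilpotent for the associative product. In characteristic zero,
solvability can be replaced by a weaker hypothesis.

\begin{corollary}
Let $\e=0$, and let $A$ satisfy a Lie identity that does not hold in $sl_2(k)$. Then the
ideal $h(A)$ is nilpotent, of index bounded in terms of that identity alone.
\end{corollary}

\begin{proof}
We may assume that the identity is multilinear. Let $I$ be the ideal it generates. The
quadratic elements of $P_{2|0}$ form the Lie algebra $sl_2$, and those of $P_{0|3}$ form
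$so_3$, which becomes $sl_2$ after extension of scalars. So neither type belongs to
$\D(I)$, and every type in $\D(I)$ is at most $(0|2)$.

In $P_{0|2}$ all brackets lie in the span of $1,\theta_1,\theta_2$, and the bracket of two
such elements is a constant. Hence $h$ vanishes on $P_{0|2}$. By Theorem~\ref{thm:null},
$h^N\in I$ for some $N$, and then $h(A)^N=0$.
\end{proof}

\section{Little Cubes Operads}

We conclude with a topological restatement. Let ${\bf e}_d$ be the homology of the little
$d$-cubes operad with coefficients in $k$, taken in positive arities. For $d=1$ it is the
associative operad, whose prime ideals are given by Kemer's theorem. For $d\geq2$,
F.Cohen~\cite{Cohen} showed that it is the operad of graded Poisson algebras with a bracket
of degree $d-1$. Reducing the grading modulo $2$ turns it into $\Po$, with
$\e\equiv d-1$. We define prime and semiprime graded ideals of ${\bf e}_d$ as before, using
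homogeneous classes.

\begin{corollary}
For odd $d\geq3$, the nonzero prime ideals of ${\bf e}_d$ are the ideals $\Id(P_{2m|s})$,
and the nonzero semiprime ideals form the opposite of Young's lattice. For even $d$, the
nonzero proper semiprime ideals are all prime, and they form the chain
$$\Id(P_{0|0})\supset\Id(P_{1|1})\supset\Id(P_{2|2})\supset\cdots.$$
\end{corollary}

\begin{proof}
A monomial with $b$ brackets lowers the polynomial degree in $P_t$ by $2b$. Hence
$\Id(P_t)$ is graded by the number of brackets, that is, by homological degree. So the
proof of Theorem~\ref{thm:class} applies word for word to graded ideals and homogeneous
classes.
\end{proof}

Finally, we indicate what separates these results from a solution of Specht's problem. The
exponent in Theorem~\ref{thm:null} depends on $f$, and we have not shown that $\sqrt I$ is
nilpotent modulo $I$, as it is for associative algebras. This would follow from
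Theorem~\ref{thm:null} if $\sqrt I$ were finitely generated. Beyond that lie the nilpotent
extensions, which include all varieties of Lie algebras and are not detected by the
radical.

\end{document}
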